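\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\title{Biasing Coin-Flipping Protocols over Arbitrary Product Distributions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filmus, Hambardzumyan, Hatami, Hatami and Zuckerman proved that if $n$ players
broadcast independent bits, of any biases, for $r$ rounds, then some
$O_\epsilon(n(\log^\star n)^2/\log^{(4r)}n)$ of them can force one of the two
outcomes with probability $1-\epsilon$. We give a short proof of this theorem,
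and improve the bound to $O_\epsilon(r^2n\log^{(r+1)}n/\log^{(r)}n)$.

\smallskip

The proof has two steps. First, a few randomly corrupted players can round all
the biases to dyadic rationals, and this reduces the problem to fair bits.
Second, for fair bits the coalition can be chosen greedily, with a high moment
of its success probability as the potential. Apart from elementary facts, we
use only Bonami's inequality on the uniform cube.
\end{abstract}

\section{Introduction}

Can a group of players protect a shared coin toss from cheaters by making their
own coins biased? In the \emph{perfect information} model of Ben-Or and
Linial~\cite{BL}, each of $n$ players broadcasts one random bit in each of $r$
rounds, and a function $f\colon(\{0,1\}^n)^r\to\{0,1\}$ of the transcript
determines the outcome. A \emph{coalition} $B\subseteq[n]$, fixed in advance,
wants a particular outcome. In every round its members hear the honest players
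first, and then broadcast whatever they like. They cannot see the bits of later
rounds.

Suppose first that the honest bits are fair. For one round, Kahn, Kalai and
Linial~\cite{KKL} showed that $O_\epsilon(n/\log n)$ players can force some
outcome with probability $1-\epsilon$, while Ajtai and Linial~\cite{AL} found
functions that withstand $\Omega(n/\log^2n)$ players. For $r$ rounds, Russell,
Saks and Zuckerman~\cite{RSZ} obtained coalitions of size
$O_\epsilon(r^2n/\log^{(2r-1)}n)$, and Chattopadhyay, Gurumukhani, Ringach and
Servedio~\cite{CGRS} improved the denominator to $\log^{(r)}n$. Here and below,
logarithms are to base $2$, and $\log^{(j)}$ is the $j$-fold iterated logarithm.

Biased bits bring a new difficulty, since a likely outcome may be impossible to
force. If each bit equals $1$ with probability $1/n$, then the OR function is
$0$ with probability about $1/e$, and $o(n)$ players can raise this probability
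only by $o(1)$. Nevertheless, Filmus, Hambardzumyan, Hatami, Hatami and
Zuckerman proved the following, which is the main result of~\cite{FHHHZ}.

\begin{theorem}[{\cite[Theorem 1.2]{FHHHZ}}]\label{thm:FHHHZ}
Suppose that $\log^{(4r)}n>0$. For every $f\colon(\{0,1\}^n)^r\to\{0,1\}$ and
every product distribution on its $rn$ input bits, some coalition of size
$O_\epsilon\bigl(\frac{n(\log^\star n)^2}{\log^{(4r)}n}\bigr)$ can force one of
the outcomes with probability at least $1-\epsilon$.
\end{theorem}

Our aim is a short and self-contained proof of Theorem~\ref{thm:FHHHZ}.

\paragraph{Influences}
We allow the outcome to lie in any finite set $\cR$ with $|\cR|\ge2$. Given a
protocol $f\colon(\{0,1\}^n)^r\to\cR$ over a product distribution $\mu$, the
\emph{influence} $I_B^b(f)$ of $B$ towards $b\in\cR$ is the largest probability
of the outcome $b$ that a strategy for $B$ achieves. Private randomness does not
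help the coalition, since it can be fixed to its best value. We may therefore
picture the game as follows: a whole transcript $x\sim\mu$ is drawn, and it is
shown one round at a time to the coalition, which may overwrite its own bits of
the current round. We prove the following sharper form of
Theorem~\ref{thm:FHHHZ}.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$, and suppose that $\log^{(r)}n\ge2$. For every
$f\colon(\{0,1\}^n)^r\to\cR$ over a product distribution $\mu$, there are
$b\in\cR$ and $B\subseteq[n]$ such that $I_B^b(f)\ge1-\epsilon$ and
\[
 |B|\le\frac{300\,r^2\log|\cR|}{\epsilon}\cdot\frac{n\log^{(r+1)}n}{\log^{(r)}n}.
\]
\end{theorem}

To deduce Theorem~\ref{thm:FHHHZ}, note that its hypothesis gives
$r\le\log^\star n$ and $\lambda:=\log^{(r)}n\ge2$, and that
$(\log\lambda)/\lambda\le2/\log\lambda\le2/\log^{(4r)}n$. The case $r=1$ gives
the bound $O_\epsilon(n\log\log n/\log n)$ for any range of constant size, and
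so it also contains the two single-round results~\cite[Theorems 1.1 and
1.6]{FHHHZ}.

\paragraph{Earlier proofs}
The only earlier proof of Theorem~\ref{thm:FHHHZ} that we know of for $r\ge2$ is
the original one. It splits each round into a highly biased part and a mildly
biased part. The former is handled by a theorem on functions with a large range
and a failure symbol, proved by induction on the output bits over a family of
boosted distributions. The latter is handled by a lemma on random coalitions
quoted from~\cite{RSZ}. A further induction interleaves the two cases. The proof
below treats all biases alike, and needs none of these ingredients.

For one round and two outcomes, more is now known. Chattopadhyay and
Gurumukhani~\cite{CG} proved Friedgut's conjecture that $o(n)$ players suffice
however long the messages are. Friedgut~\cite{F} then presented a short proof,
which he credits to ChatGPT, with the bound $O(n/(\epsilon\log n))$. In that
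setting his bound is better than ours by a factor of $\log\log n$. Both
arguments pass to monotone Boolean functions and apply a junta-type theorem,
and their results concern a single round.

\paragraph{Sources of the ideas}
A random coalition is used to simulate a perturbed product measure in~\cite{F},
and the idea of letting a coalition OR a sparse random string into the input
appears in~\cite[Section 2.1]{FHHHZ}. Encoding a biased bit by several nearly
fair ones is standard; see~\cite[Section 2.2]{FHHHZ}. Our first observation is
that together these devices reduce the \emph{entire} multi-round problem to the
uniform distribution.

For the uniform distribution, the greedy selection of players and the Fourier
computation in Lemma~\ref{lem:moment} go back to~\cite{KKL}, and working
backwards from the last round is the plan of~\cite{RSZ}. The resulting bound,
Proposition~\ref{prop:uniform}, is for fixed $r$ that of~\cite{CGRS}. Both
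\cite{RSZ} and \cite{CGRS} need one coalition to serve many functions at once,
and obtain it by analyzing random coalitions together with sets of highly
influential players that depend on the function. Our second observation is that
the plain greedy algorithm already does this, if it is run on a high moment.

\paragraph{Paper organization}
Section~\ref{sec:rounding} contains the reduction to fair bits.
Section~\ref{sec:single} analyzes one round of fair bits.
Section~\ref{sec:multi} iterates this analysis and proves
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists some remaining
questions.

\section{Arbitrary Biases: Reduction to the Uniform Distribution}
\label{sec:rounding}

A bit whose mean is a multiple of $2^{-\ell}$ is a function of $\ell$ fair bits.
Any other bit can be given such a mean by corrupting its owner with probability
at most $2^{1-\ell}$. We will choose the target outcome only \emph{after} this
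rounding, and this disposes of the difficulty described in the introduction.
For example, when $2^\ell=o(n)$, the rounded OR function equals $1$ with
probability $1-o(1)$, so we never try to force it to $0$.

For $T\subseteq[n]\times[\ell]$, let $\pi(T)\subseteq[n]$ denote the projection
of $T$ to the first coordinate.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $\mu$ be a product distribution on $(\{0,1\}^n)^r$, and let $\ell\ge1$ be an
integer. There is a random set $Z\subseteq[n]$ with $\Ex|Z|\le2rn/2^\ell$ that
has the following property. For every $r$-round protocol $f$ over $\mu$, there
is an $r$-round protocol $g$ over the uniform distribution, with the same range
and with player set $[n]\times[\ell]$, such that for all $b$ and all
$T\subseteq[n]\times[\ell]$,
\[
 \Ex_Z\bigl[I^b_{\pi(T)\cup Z}(f)\bigr]\ge I_T^b(g).
\]
\end{lemma}

\begin{proof}
Index the bits of $x\sim\mu$ by pairs $e=(i,j)$, where $i$ is a player and $j$
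is a round. After renaming the two values of some bits, we have
$p_e:=\Pr[x_e=1]\le\frac12$ for all $e$. Let $q_e$ be the least positive
multiple of $2^{-\ell}$ that is at least $p_e$, so that $0<q_e\le\frac12$. Draw
bits $z_e$, independently of each other and of $x$, with
\[
 \Pr[z_e=1]=\frac{q_e-p_e}{1-p_e}\le2^{1-\ell}.
\]
Then $x_e\vee z_e$ has mean $q_e$. Let
$Z=\{i: z_{(i,j)}=1\text{ for some }j\}$, and note that $\Ex|Z|\le2rn/2^\ell$.
Choose functions $\phi_e\colon\{0,1\}^\ell\to\{0,1\}$ of mean $q_e$, and define
\[
 g(u)=f\bigl((\phi_e(u_e))_e\bigr),
\]
where $u_{(i,j)}\in\{0,1\}^\ell$ consists of the bits sent in round $j$ by the
players in $\{i\}\times[\ell]$.

Given $z$, the coalition $\pi(T)\cup Z$ attacks $f$ by privately simulating $g$.
For each position $e$ of the current round, it draws $u_e$ uniformly from
$\phi_e^{-1}(x_e\vee z_e)$. It lets a fixed optimal strategy for $T$ in $g$
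overwrite these blocks, obtaining blocks $u'_e$, and it has the bit
$\phi_e(u'_e)$ broadcast at position $e$. This is allowed, because if $e$ belongs
to a player outside $\pi(T)\cup Z$, then $u'_e=u_e$ and $z_e=0$, and so
$\phi_e(u'_e)=x_e$.

The outcome of $f$ is then $g(u')$. When $z$ is random as well, the blocks $u_e$
are independent and uniform, and so $g(u')=b$ with probability $I_T^b(g)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:rounding} with $\ell=\lceil\log^{(2r)}n\rceil$, together with
Markov's inequality, already derives Theorem~\ref{thm:FHHHZ} from the bound
of~\cite{RSZ} quoted in the introduction. We do not rely on that bound, and
prove the uniform case directly.
\end{remark}

\section{Single Round Case: One Coalition for Many Sets}\label{sec:single}

In this section $\{0,1\}^N$ carries the uniform measure. For
$A\subseteq\{0,1\}^N$ and $S\subseteq[N]$, let $A^S$ be the set of points that
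agree outside $S$ with some point of $A$, and let $I_S(A)$ be the measure of
$A^S$. Thus $I_S(A)$ is the probability that $S$ can move a random point into
$A$. Note that $(A^S)^{\{i\}}=A^{S\cup\{i\}}$.

We use Bonami's inequality~\cite{Bonami} in the following form
(see~\cite[Section 9.2]{OD}). Every $G\colon\{0,1\}^N\to\mathbb{R}$, with
Fourier coefficients $\widehat G(U)=\Ex[G(x)(-1)^{\sum_{i\in U}x_i}]$, satisfies
\begin{equation}\label{eq:bonami}
 \sum_{U\subseteq[N]}3^{-|U|}\,\widehat G(U)^2\le\bigl(\Ex|G|^{4/3}\bigr)^{3/2}.
\end{equation}

The argument of Kahn, Kalai and Linial shows that either the total influence is
large or some single influence is large. A high power of the measure gains in
both cases, through the linear and the quadratic terms of its binomial
expansion.

\begin{lemma}\label{lem:moment}
Let $d\ge1$ be an integer, and let $t=32^d$. If $A\subseteq\{0,1\}^N$ has
measure $a$, then
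\[
 \sum_{i=1}^N\bigl(I_{\{i\}}(A)^t-a^t\bigr)\ge td\cdot a^t(1-a).
\]
\end{lemma}

\begin{proof}
Let $F$ be the indicator function of $A$, and let $\Delta_i=I_{\{i\}}(A)-a$.
Write $x^{\oplus i}$ for $x$ with its $i$-th bit flipped. The function
$F(x)-F(x^{\oplus i})$ equals $\pm1$ with probability $2\Delta_i$ and vanishes
otherwise. Its Fourier coefficient at $U$ is $2\widehat F(U)$ if $i\in U$, and
$0$ otherwise. Hence Parseval's identity and~\eqref{eq:bonami} give
\[
 \sum_{U\ni i}\widehat F(U)^2=\frac{\Delta_i}{2},\qquad
 \sum_{U\ni i}3^{-|U|}\widehat F(U)^2\le\Delta_i^{3/2}.
\]
Every nonempty $U$ satisfies $d\le|U|\,(1+d\,3^{d-|U|})$. Therefore
\[
 d\cdot a(1-a)=d\sum_{U\ne\emptyset}\widehat F(U)^2
 \le\sum_i\Bigl(\frac{\Delta_i}{2}+d\,3^d\Delta_i^{3/2}\Bigr)
 \le\sum_i\Bigl(\Delta_i+\frac{t-1}{2}\Delta_i^2\Bigr),
\]
where the last step uses
$d\,3^d\Delta_i^{3/2}\le\frac12(\Delta_i+d^29^d\Delta_i^2)$ and
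$d^29^d\le27^d\le t-1$. On the other hand, since $a\le1$, the binomial theorem
gives
\[
 (a+\Delta_i)^t-a^t\ge t\,a^{t-1}\Bigl(\Delta_i+\frac{t-1}{2}\Delta_i^2\Bigr).
\]
Summing over $i$ proves the lemma.
\end{proof}

In a multi-round protocol, the set that the coalition wants to reach depends on
the earlier rounds, but the coalition itself must not. We therefore need a
single $S$ that works for a \emph{random} set $A$. A tiny probability of success
will be enough.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $d\ge1$ be an integer with $64^d\le N$, let $\theta\ge1/d$, and let
$0<\eta<1$. Let $A$ be a random subset of $\{0,1\}^N$, with any distribution,
whose expected measure is at least $2^{-\theta d}$. Then there is a fixed
$S\subseteq[N]$ with $|S|\le2\theta N/\eta$ such that
\begin{equation}\label{eq:goal}
 \Pr_A\bigl[I_S(A)\ge1-\eta\bigr]\ge2^{-\theta\cdot64^d}.
\end{equation}
\end{lemma}

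\begin{proof}
Let $t=32^d$ and $\Phi(S)=\Ex_A[I_S(A)^t]$. By Jensen's inequality, and since
$\theta\cdot64^d\ge2\theta td\ge\theta td+1$, every $S$ satisfies
\[
 1\ge\Phi(S)\ge\Phi(\emptyset)\ge2^{-\theta td}\ge2\cdot2^{-\theta\cdot64^d}.
\]
Suppose that $S$ violates~\eqref{eq:goal}. Then the sets $A$ with
$I_S(A)\ge1-\eta$ contribute at most half of $\Phi(S)$. Applying
Lemma~\ref{lem:moment} to $A^S$ and averaging over $A$, we get
\[
 \sum_{i=1}^N\bigl(\Phi(S\cup\{i\})-\Phi(S)\bigr)
 \ge td\,\Ex_A\bigl[I_S(A)^t\,(1-I_S(A))\bigr]\ge\frac{td\eta}{2}\,\Phi(S).
\]
So adding a suitable player to $S$ multiplies $\Phi$ by at least
$1+\beta\ge2^\beta$, where $\beta=td\eta/(2N)\le1$.

Start from $S=\emptyset$, and add such players as long as~\eqref{eq:goal} fails.
Since $\Phi$ stays between $2^{-\theta td}$ and $1$, this stops after at most
$\theta td/\beta=2\theta N/\eta$ steps.
\end{proof}

\section{Multi-Round Protocols: Proof of Theorem~\ref{thm:main}}\label{sec:multi}

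\subsection{Uniform Case}

We apply Lemma~\ref{lem:key} once for each round, beginning with the last. Each
application costs one exponential.

\begin{proposition}\label{prop:uniform}
Let $d\ge1$ be an integer with $12d\le\log^{(r)}N$, let $\theta\ge1/d$, and let
$0<\eta<1$. If $g\colon(\{0,1\}^N)^r\to\cR$ satisfies
$\Pr[g=b]\ge2^{-\theta d}$ over the uniform distribution, then
$I_T^b(g)\ge1-r\eta$ for some $T\subseteq[N]$ with $|T|\le2r\theta N/\eta$.
\end{proposition}

\begin{proof}
Let $d_r=d$ and $d_{j-1}=64^{d_j}$. Since $12d_{j-1}\le2^{12d_j}$, we have
$12d_j\le\log^{(j)}N$ for all $0\le j\le r$. In particular,
$64^{d_j}=d_{j-1}\le N$ for all $j\ge1$.

For $j=r,\dots,0$ we construct a set of histories $W_j\subseteq(\{0,1\}^N)^j$ of
measure at least $2^{-\theta d_j}$. Let $W_r=g^{-1}(b)$. Given $W_j$, apply
Lemma~\ref{lem:key}, with $d_j$ in place of $d$, to the random set
$A_h=\{x:(h,x)\in W_j\}$, where $h\in(\{0,1\}^N)^{j-1}$ is uniform. This gives a
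set $S_j$ of at most $2\theta N/\eta$ players such that
\[
 W_{j-1}:=\{h: I_{S_j}(A_h)\ge1-\eta\}
\]
has measure at least $2^{-\theta d_{j-1}}$. At the end, $W_0$ has positive
measure, and so it contains the empty history.

Let $T=S_1\cup\dots\cup S_r$. If the history before round $j$ lies in $W_{j-1}$,
then with probability at least $1-\eta$ over the fresh bits of round $j$, the
players in $S_j$ can overwrite their bits so that the new history lies in $W_j$.
Hence $T$ reaches $W_r$ with probability at least $1-r\eta$.
\end{proof}

\subsection{Finishing the Proof: Combining the Two Steps}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=\log^{(r)}n$. If $\lambda<12$, then the claimed bound exceeds $n$,
and we take $B=[n]$. Otherwise, set
\[
 \ell=\lceil\log\lambda\rceil,\qquad N=\ell n,\qquad
 d=\Bigl\lfloor\frac{\lambda}{12}\Bigr\rfloor,\qquad
 \theta=\frac{\log|\cR|}{d},\qquad \eta=\frac{\epsilon}{3r}.
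\]
Take $Z$ and $g$ from Lemma~\ref{lem:rounding}, and let $b$ be a most likely
value of $g$, so that $\Pr[g=b]\ge1/|\cR|=2^{-\theta d}$.
Proposition~\ref{prop:uniform} gives a coalition $T$ with
$I_T^b(g)\ge1-\epsilon/3$. Thus $B=\pi(T)\cup Z$ satisfies
$\Ex_Z[1-I_B^b(f)]\le\epsilon/3$, while $\Ex|Z|\le2rn/\lambda$. By two
applications of Markov's inequality, with probability at least $1/3$ we have
both $I_B^b(f)\ge1-\epsilon$ and $|Z|\le6rn/\lambda$. Fix such a $Z$. Since
$\ell\le2\log\lambda$ and $d\ge\lambda/24$,
\[
 |B|\le\frac{6r^2\ell n\log|\cR|}{\epsilon d}+\frac{6rn}{\lambda}
 \le\frac{300\,r^2\log|\cR|}{\epsilon}\cdot\frac{n\log\lambda}{\lambda}.\qedhere
\]
\end{proof}

\subsection{Coalitions That Do Not Depend on the Protocol}

The induction in~\cite{FHHHZ} proves a more technical
statement~\cite[Theorem 4.2]{FHHHZ}, in which the coalition is drawn from a
distribution that does not depend on $f$, and is successful with probability
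$\Omega(1/(n\log^r(1/\epsilon)))$. We did not need such a statement, but it
follows from the same argument. Since $r+2\le4r$, the coalitions below have size
$O_\epsilon(r^2n/\log^{(4r)}n)$ whenever $\log^{(4r)}n>0$.

\begin{corollary}
Let $0<\epsilon<1$, suppose that $\lambda:=\log^{(r+1)}n\ge2$, and let $\mu$ be
a product distribution on $(\{0,1\}^n)^r$. There is a distribution $\nu$ on
coalitions of size at most $300r^2n(\log\lambda)/(\epsilon\lambda)$ such that
every $f\colon(\{0,1\}^n)^r\to\{0,1\}$ has a value $b$ with
\[
 \Pr_{B\sim\nu}\bigl[I_B^b(f)\ge1-\epsilon\bigr]\ge\tfrac13\,n^{-1/12}.
\]
\end{corollary}

\begin{proof}
As before, we may assume that $\lambda\ge12$. Define the parameters as in
Section~\ref{sec:finish}, using the new value of $\lambda$. Then $\theta\le1$,
and in the proof of Proposition~\ref{prop:uniform} we now have $12d_0\le\log n$.
For each Boolean $r$-round protocol $g$ on $N$ players, fix a most likely value
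$b(g)$. Say that $T$ \emph{controls} $g$ if $I_T^{b(g)}(g)\ge1-\epsilon/3$.

Draw $g$ from an arbitrary distribution, and regard it as the first entry of
every history. Since Lemma~\ref{lem:key} allows any distribution of $A$, the
proof of Proposition~\ref{prop:uniform} applies, starting from
$W_r=\{(g,u):g(u)=b(g)\}$. It yields a single $T$ with $|T|\le2r\theta N/\eta$
that controls every $g\in W_0$, where
$\Pr[g\in W_0]\ge2^{-\theta d_0}\ge n^{-1/12}$. By the minimax theorem for finite
zero-sum games, there is a random $T$, obeying the same size bound, that controls
each fixed $g$ with probability at least $n^{-1/12}$.

Draw $Z$ independently of $T$. Let $B=\pi(T)\cup Z$ if $|Z|\le6rn/\lambda$, and
$B=\pi(T)$ otherwise. Given $f$, take $g$ from Lemma~\ref{lem:rounding} and let
$b=b(g)$. For each $T$ that controls $g$, the argument of
Section~\ref{sec:finish} shows that $I_B^b(f)\ge1-\epsilon$ with probability at
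least $1/3$ over $Z$. The bound on $|B|$ is also obtained as there.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conclusion}

\begin{itemize}
\item
The factor $\log^{(r+1)}n$ in Theorem~\ref{thm:main} is the number of fair bits
that encode one rounded bit. For two outcomes, it is unnecessary over the uniform
distribution~\cite{CGRS} and also when $r=1$~\cite{F}. Can it always be removed?

\item
For fixed $\epsilon$, $\cR$ and $c>0$, the coalition in Theorem~\ref{thm:main}
has size $o(n)$ whenever $r\le(1-c)\log^\star n$. With long messages,
$\log^\star n+O(1)$ rounds suffice to withstand coalitions of linear
size~\cite{RZ,Feige}. Our argument gives no matching lower bound for such
protocols, because a long message cannot in general be rounded to a function of
a few fair bits.

\item
Filmus et al.\ ask for a proof of the $o(n)$ bound that avoids Fourier analysis.
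Our proof uses it only in Lemma~\ref{lem:moment}. For a fixed number of rounds,
it would be enough to prove that lemma combinatorially with any exponent $t$ that
depends only on $d$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AL}
M.~Ajtai and N.~Linial.
The influence of large coalitions.
\emph{Combinatorica}, 13(2):129--145, 1993.

\bibitem{BL}
M.~Ben-Or and N.~Linial.
Collective coin flipping.
In \emph{Randomness and Computation}, Advances in Computing Research 5, 1989.

\bibitem{Bonami}
A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier}, 20(2):335--402, 1970.

\bibitem{CG}
E.~Chattopadhyay and M.~Gurumukhani.
A resolution of Friedgut's conjecture on influential coalitions.
arXiv:2609.16401, 2026.

\bibitem{CGRS}
E.~Chattopadhyay, M.~Gurumukhani, N.~Ringach and R.~A. Servedio.
Improved bounds for coin flipping, leader election, and random selection.
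arXiv:2504.01856, 2025.

\bibitem{Feige}
U.~Feige.
Noncryptographic selection protocols.
In \emph{Proc. 40th FOCS}, 1999.

\bibitem{FHHHZ}
Y.~Filmus, L.~Hambardzumyan, H.~Hatami, P.~Hatami and D.~Zuckerman.
Biasing Boolean functions and collective coin-flipping protocols over arbitrary
product distributions.
In \emph{Proc. 46th ICALP}, LIPIcs 132, 58:1--58:13, 2019.
Numbering follows the full version, arXiv:1902.07426.

\bibitem{F}
E.~Friedgut.
Small influential coalitions in $[0,1]^n$ via the junta theorem.
arXiv:2610.03086, 2026.

\bibitem{KKL}
J.~Kahn, G.~Kalai and N.~Linial.
The influence of variables on Boolean functions.
In \emph{Proc. 29th FOCS}, 68--80, 1988.

\bibitem{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{RSZ}
A.~Russell, M.~Saks and D.~Zuckerman.
Lower bounds for leader election and collective coin-flipping in the perfect
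information model.
\emph{SIAM J. Comput.}, 31(6):1645--1662, 2002.

\bibitem{RZ}
A.~Russell and D.~Zuckerman.
Perfect information leader election in $\log^\star n+O(1)$ rounds.
\emph{J. Comput. System Sci.}, 63(4):612--626, 2001.

\end{thebibliography}
\end{document}
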